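\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\vv}{\mathbf{v}}

\begin{document}
\title{Proof of a Wide Larkin-Ovchinnikov Phase in Unrestricted Mean-Field Theory of the Weakly Attractive Cubic Hubbard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the weakly attractive 3D Hubbard model has a wide Larkin-Ovchinnikov (LO) phase in mean-field theory with all six channels, making no ansatz for the order parameter. Close to half filling, and for Zeeman fields between $0.71$ and $1.30$ times the BCS gap, every ground state is a superfluid whose pairing field stays a finite distance from all plane waves. This interval is twelve times wider than its continuum counterpart, and anisotropic hopping makes it arbitrarily wide. The main step holds for a general inversion-symmetric Fermi surface: at zero temperature the optimal Fulde-Ferrell state is a saddle point, whatever its amplitude.
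\end{abstract}
\maketitle

A Zeeman field $h$ makes the BCS state, with gap $\Delta_0$, less favorable than the polarized Fermi liquid at $h=\Delta_0/\sqrt2$ \cite{cc}. Pairing can survive at higher fields if the order parameter becomes a plane wave, as proposed by Fulde and Ferrell (FF) \cite{ff}, or a superposition of plane waves, as proposed by Larkin and Ovchinnikov (LO) \cite{lo}. In the 3D continuum the Fermi liquid is unstable to such pairing only up to $0.754\Delta_0$. Lattices do better, because of nesting \cite{shimahara,koponen,review}. Loh and Trivedi \cite{lt} solved the six-channel mean-field equations of the cubic Hubbard model numerically. They found a large LO region and no FF region, and they expected anisotropy to enlarge the former. A wider numerical search over candidate patterns supports this picture \cite{rcz}, and there is many-body numerical evidence for finite-momentum pairing in 2D \cite{qmc}.

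Much less has been proved. In 3D the preference for LO over FF rests on expansions in a small order parameter \cite{lo,br}, or on numerical work for particular Fermi surfaces \cite{lt,rcz,planar}. Instabilities of FF states to pairing fluctuations have also been found numerically \cite{fluct}. Rigorous mean-field results cover the balanced attractive model \cite{bls}, translation-invariant imbalanced states \cite{fhs,lr}, and mixed regions in a restricted Hartree-Fock theory \cite{cll}.

In this paper we treat the global minimization problem of Ref.~\onlinecite{lt} analytically, at zero temperature and weak coupling. We obtain four results.
(1) For a general inversion-symmetric Fermi surface, whenever the best plane wave is an FF state, a second, counter-propagating wave lowers its energy. The FF amplitude need not be small.
(2) On the lattice, throughout an interval $1/\sqrt2\le h/\Delta_0<b_2$, every ground state is an LO state. By this we mean that the pairing field is nonzero and is not a single plane wave. The bounds are uniform in the volume.
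(3) For the cubic lattice $b_2$ obeys a closed-form lower bound, which tends to $1.309$ near half filling. See Table~\ref{tab}.
(4) With a weak transverse hopping $t_\perp$, $b_2$ grows at least as $t/4t_\perp$ near half filling.

\paragraph{Model and methods:}
On a periodic lattice of $L^3$ sites, with $g=-U>0$, we take
\begin{equation}
H=\sum_{\kk\sigma}(\epsilon_\kk-\mu-\sigma h)n_{\kk\sigma}
-g\sum_\rr(n_{\rr\uparrow}-\tfrac12)(n_{\rr\downarrow}-\tfrac12),
\qquad \epsilon_\kk=-2\sum_{j=1}^3t_j\cos k_j,\quad t_j>0 .
\end{equation}
Let $\int_\kk$ be the Brillouin zone average. We fix the Hartree-shifted chemical potential $\tilde\mu$ and put $\xi_\kk=\epsilon_\kk-\tilde\mu$, $n_0=\int_\kk 1(\xi_\kk<0)-\frac12$ and $\mu=\tilde\mu-gn_0$. We assume that $\tilde\mu$ lies inside the band, is not a van Hove energy, and is nonzero. (At $\tilde\mu=0$ pairing is degenerate with charge order.) The velocity is $\vv=\nabla\xi$, the density of states is $N_0=\int_\kk\delta(\xi_\kk)$, and $\av{\cdots}$ is the Fermi surface average with weight $\delta(\xi_\kk)/N_0$. The gap $\Delta_0$ and the reduced field $b>0$ are defined by
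\begin{equation}
\frac1g=\int_\kk\frac1{2\sqrt{\xi_\kk^2+\Delta_0^2}},\qquad h=b\Delta_0 .
\label{gap}
\end{equation}
We let $L\to\infty$ first and then $g\to0$ at fixed $b$. Constants $C$ depend only on the band and on $b$. The symbol $\Tr$ is a trace per site, and $\|\cdot\|$ is a root mean square over sites.

Mean-field theory minimizes the energy over all quasi-free states \cite{bls}. Such a state has a one-body density matrix $0\le P\le1$ for the spinor $(c_{\rr\uparrow},c^\dagger_{\rr\downarrow})$. Its on-site elements give the pairing density $F=P_{12}$, the charge density $n=\frac12(P_{11}-P_{22})$, and the component $m_z=\frac12(P_{11}+P_{22}-1)$ of the spin density $\mathbf m$. For any complex field $\Delta_\rr$ define
\begin{equation}
H_\Delta=\xi\tau_z-h-\Delta\tau_+-\Delta^*\tau_-,\qquad P_\Delta=1(H_\Delta<0),\qquad
\Omega[\Delta]=\frac{\|\Delta\|^2}g+\Tr H_\Delta P_\Delta-\Tr H_0P_0 .
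\end{equation}
By Wick's theorem the interaction energy per site is $-g(\|F\|^2+\|n\|^2-\|\mathbf m\|^2)$. Completing squares, the energy per site is, up to a fixed constant,
\begin{equation}
\mathcal E=\Omega[\Delta]+R-\frac{\|gF-\Delta\|^2}g-g\|n-n_0\|^2+g\|\mathbf m\|^2,
\qquad R=\Tr H_\Delta(P-P_\Delta)\ge0 .
\label{energy}
\end{equation}
This identity holds for every quasi-free state and every $\Delta$.

We need one property of the Fermi surface. For $\QQ\ne0$ (mod $2\pi$) and $\qq\neq0$,
\begin{equation}
\xi_{\kk+\QQ}\ne0\quad\text{and}\quad\vv\cdot\qq\ne0\qquad\text{at almost every point of the Fermi surface.}
\label{geom}
\end{equation}
Indeed, $\xi$ is an irreducible Laurent polynomial in the $e^{ik_j}$: if it factored as a quadratic in $e^{ik_1}$, its two roots would be reciprocal monomials, whereas their sum has five terms. A trigonometric polynomial vanishing on a piece of the Fermi surface of positive area is therefore a multiple of $\xi$. For the two functions in (\ref{geom}) the multiplier is a constant, by comparison of degrees. Since $\tilde\mu\ne0$, the constant terms fix it to be $1$ and $0$ respectively, which forces $\QQ=0$ and $\qq=0$.

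\paragraph{Phase diagram:}
For a plane wave $\Delta_\rr=de^{i\QQ\cdot\rr}$, the operator $H_\Delta$ splits into blocks $\bar\xi_\kk\tau_z-a_\kk-d\tau_x$, where $\bar\xi_\kk=\frac12(\xi_{\kk+\QQ/2}+\xi_{\kk-\QQ/2})$ and $a_\kk=h-\frac12(\xi_{\kk+\QQ/2}-\xi_{\kk-\QQ/2})$. As $L\to\infty$, uniformly in $\QQ$ and bounded $d$,
\begin{equation}
\Omega\to\frac{d^2}g-\int_\kk I_\kk,\qquad
I_\kk=\max\Big(\sqrt{\bar\xi_\kk^2+d^2},|a_\kk|\Big)-\max(|\bar\xi_\kk|,|a_\kk|).
\label{pw}
\end{equation}
Let $d/\Delta_0\to A$ and $\QQ/\Delta_0\to\qq$, and substitute (\ref{gap}) for $1/g$. The combined integrand is $O(\Delta_0^3/(\xi^2+\Delta_0^2))$. Dominated convergence then gives the familiar FF energy,
\begin{equation}
\frac{\Omega}{N_0\Delta_0^2}\to e(A,\qq)=A^2\Big[\ln A+\Big\langle\phi\Big(\frac{b-\vv\cdot\qq/2}A\Big)\Big\rangle\Big].
\label{e}
\end{equation}
To define $\phi$, let $\zeta(a)$ be a root of $\zeta+1/\zeta=2a$ with $|\zeta|\le1$. It is real for $|a|\ge1$ and lies on the unit circle otherwise. With $\theta(a)=-\ln|\zeta(a)|$,
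\begin{equation}
\phi(a)=\theta+\tfrac12\re\zeta^2=\overline{\ln|2(a+z)|},\qquad \phi'=2\re\zeta,\qquad\phi\ge\phi(0)=-\tfrac12 .
\label{phi}
\end{equation}
The overline is the average over $z\in[-1,1]$ with the semicircle weight $\frac2\pi\sqrt{1-z^2}$. The second form of $\phi$ follows from $\ln|2(a-\cos s)|=\theta-2\sum_{n\ge1}\re\zeta^n\cos(ns)/n$.

Put $e_*=\inf e$. The Fermi liquid has $e=0$, and for $b\le1$ the BCS state has $e(1,0)=b^2-\frac12$. Thus $e_*\le\min(0,b^2-\frac12)$. We say that \emph{the best plane wave is an FF state} if $e_*$ is attained at some $A>0$, $\qq\ne0$. In that case we consider
\begin{equation}
\Delta_\rr=d\,\big[e^{i\QQ\cdot\rr}+u\,e^{i(1-\lambda)\QQ\cdot\rr}\big],\qquad d=A\Delta_0,\quad\QQ=\Delta_0\qq,
\label{trial}
\end{equation}
and write the second-order change of energy as $u^2N_0d^2\Gamma_\lambda$, with $\Gamma_\lambda$ defined in Eq.~(\ref{Gdef}).

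\medskip\noindent\textbf{Theorem 1.} \emph{Let $\av{\cdots}$ be any bounded distribution of velocities, symmetric under $\vv\to-\vv$, with $\vv\cdot\qq\ne0$ almost surely for each $\qq\neq0$. If the best plane wave is an FF state, then $\Gamma_\lambda<0$ for a set of $\lambda>1$ of positive measure.}

\medskip\noindent\textbf{Theorem 2.} \emph{For the Hubbard model, suppose that the best plane wave at field $b$ is an FF state. There are $c,g_0>0$ such that the following holds for $g<g_0$ and $L\ge L_0(g)$. Any quasi-free state with}
\begin{equation}
\|gF_\rr-de^{i\QQ\cdot\rr}\|\le c\Delta_0\quad\text{\emph{for some $d\in\mathbb C$ and some allowed wavevector $\QQ$}}
\end{equation}
\emph{has an energy per site at least $cN_0\Delta_0^2$ above the mean-field ground state.}
\medskip

The choice $d=0$ shows that every ground state is paired. A state that is translation invariant up to gauge transformations has a plane-wave $F$, so every ground state also breaks that symmetry.

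It remains to locate the fields to which Theorem 2 applies. The usual threshold for the instability of the Fermi liquid \cite{ff,lo,shimahara} is
\begin{equation}
b_2=\tfrac12\sup_\qq e^{-\av{\ln|1-\vv\cdot\qq|}}\ \ge\ \tfrac12e^{-\av{\ln|\cos k_1|}},
\label{b2}
\end{equation}
where the inequality comes from the choice $\vv\cdot\qq=\sin k_1$. By (\ref{phi}), $\limsup_{A\to0}e/A^2\le\av{\ln|2b-\vv\cdot\qq|}$, so $e_*<0$ for $b<b_2$. The infimum is then attained: $e\ge A^2(\ln A-\frac12)$ confines $A$ to a compact subset of $(0,\infty)$, and there $e\to\infty$ as $|\qq|\to\infty$ by (\ref{geom}). For $\qq=0$ the stationary points are the BCS state and a state with $A<b$ and $e=A^2\zeta^2/2>0$. Neither has negative energy if $b\ge1/\sqrt2$. Hence \emph{Theorem 2 applies throughout $1/\sqrt2\le b<b_2$.}

For the cubic lattice with $0<|\tilde\mu|<2t$, put $\cos\vartheta=|\tilde\mu|/2t$. On the Fermi surface $k_1$ has a density proportional to the square-lattice density of states $K'(s)$, where $s=\frac12|\cos k_1+\tilde\mu/2t|$ and $K'$ is the complementary complete elliptic integral. The function $K'(s)-\ln(4/s)$ increases from $0$ on $(0,1]$ \cite{avv}, and $s\le s_1=\cos^2(\vartheta/2)$. We use these facts to bound the numerator of $\av{-\ln|\cos k_1|}$ from below and its normalization from above. The remaining integrals follow from $-\ln|\cos k-\cos\vartheta|=\ln2+2\sum_n\cos(nk)\cos(n\vartheta)/n$, and give
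\begin{equation}
b_2\ge\frac12\exp\frac{4\ln^22+\vartheta^2/2-\pi^2/24}{K'(s_1)+\ln4s_1}.
\label{cubic}
\end{equation}
For $t_1=t$ and $t_2=t_3=t_\perp$, the Fermi surface has $|\cos k_1|\le(4t_\perp+|\tilde\mu|)/2t$. Equation (\ref{b2}) then gives result (4):
\begin{equation}
b_2\ge t/(4t_\perp+|\tilde\mu|).
\end{equation}

\begin{table}[tb]
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$|\tilde\mu|/t$ & $\to0$ & $0.25$ & $0.5$ & $1$ & $\to2$ & continuum\\
\hline
$b_2$ & $1.309$ & $1.220$ & $1.143$ & $1.016$ & $0.833$ & $0.754$\\
$b_2-1/\sqrt2$ & $0.60$ & $0.51$ & $0.43$ & $0.30$ & $0.12$ & $0.047$
\end{tabular}
\end{ruledtabular}
\caption{\label{tab}Lower bounds from Eq.~(\ref{cubic}) on the upper edge and the width of the LO phase of the cubic lattice, in units of $\Delta_0$. The continuum column uses the same two criteria for the edges. Domain walls and first-order transitions can extend the LO phase beyond these edges in either system.}
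\end{table}

\paragraph{Size of the FF gap:}
We begin the proof of Theorem 1. Let $(A,\qq)$ be the minimizer, and put $f=b/A$, $x=-\vv\cdot\qq/2A$ and $\zeta=\zeta(f+x)$. Using $2a\zeta=1+\zeta^2$, stationarity in $|\qq|$ and $A$ gives
\begin{equation}
\av{x\re\zeta}=0,\qquad\ln A=-\av\theta,\qquad e_*=\tfrac12A^2\gamma,\qquad
\gamma\equiv\av{\re\zeta^2}=2f\av{\re\zeta}-1 .
\label{stat}
\end{equation}
The bound $e_*\le0$ says that $\gamma\le0$. The bound $e_*\le b^2-\frac12$ says that $2\av\theta\le\ln(2f^2-\gamma)$. We now pair $x$ with $-x$, take $x>0$, and write $\zeta_\pm=\zeta(f\pm x)$, $\theta_\pm=\theta(f\pm x)$ and $J=\re(\zeta_--\zeta_+)$. Then
\begin{equation}
\av{xJ}=0,\qquad\gamma\le0,\qquad\av{\theta_++\theta_-}+\frac\gamma{2f^2}\le\ln2f^2 .
\label{cond}
\end{equation}
From the definition of $\zeta$, $J$ has the sign of $(f-x)(f+3x)-1$. We claim that (\ref{cond}) forces $f>\frac32$, and we exclude smaller $f$ in three steps.

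If $f<\sqrt3/2$, then $J<0$ for all $x>0$, contradicting $\av{xJ}=0$.

If $\sqrt3/2\le f\le1.08$, then (\ref{cond}) implies $\av\Phi\le\ln2f^2$ for $\Phi(x)=\phi(f+x)+\phi(f-x)$. Since $\Phi'=-2J$, the minimum of $\Phi$ lies at $x=0$ (possible only for $f\le1$) or at a positive zero of $J$. In the first case $\Phi=2f^2-1>\ln2f^2$. In the second case $s=f-x=\zeta_+$ satisfies $4f=3s+1/s$, so $s>0.289$, and
\[
\Phi-\ln2f^2=\ln8s+\tfrac12(3s^2-1)-2\ln(1+3s^2).
\]
This has derivative $(1-3s^2)^2/[s(1+3s^2)]\ge0$ and exceeds $0.01$ at $s=0.289$. Both cases are contradictions.

If $1.08\le f\le\frac32$, put $\psi=\theta+\re\zeta/2f$. By (\ref{stat}), the last condition in (\ref{cond}) reads
\[
\av{\psi(f+x)+\psi(f-x)}\le\ln2f^2+1/2f^2 .
\]
The function $\psi$ is decreasing for $a\le-1$, linear on $[-1,1]$, and increasing and concave for $a\ge1$. So $\psi(f+x)+\psi(f-x)$ decreases on $[0,f-1]$, is concave on $[f-1,f+1]$, and increases afterwards. Its minimum is at $x=f\mp1$. There it exceeds the right-hand side by
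\[
3\ln(1+s)+\ln|1-s|+1-s-\tfrac12(1-s^2)^2-\ln2,\qquad s=\sqrt{1\mp1/f}.
\]
This expression is concave on $0<s<1$ and on $s>1$, so it suffices to check the ends of the range of $f$. At $f=1.08$ and $f=\frac32$ it equals $0.010$ and $0.013$ for the upper sign, and $0.154$ and $0.046$ for the lower sign. This is again a contradiction, so $f>\frac32$.

It follows that $J$ has the sign of $x_*-x$, where
\begin{equation}
x_*=f-s_*,\qquad s_*=\big(2f+\sqrt{4f^2-3}\big)^{-1}<0.19 .
\end{equation}

\paragraph{Instability of the FF state:}
In units of $d$, the blocks of the FF Hamiltonian tend to $\xi\tau_z-a-\tau_x$ with $a=f+x$, where for the moment $x$ has either sign. The second wave in (\ref{trial}) couples the hole component of the block $\xi-y$ to the particle component of the block $\xi+y$, with $y=\lambda x$. Put $\alpha=a+i\omega$ and $G(\xi)=(\alpha-\xi\tau_z+\tau_x)^{-1}$. The second-order coefficient is
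\begin{equation}
\Gamma_\lambda=\Big\langle\int d\xi\Big[\frac1{2\sqrt{\xi^2+A^{-2}}}+\int\frac{d\omega}{2\pi}G_{11}(\xi+y)G_{22}(\xi-y)\Big]\Big\rangle .
\label{Gdef}
\end{equation}
We may replace the first term by $\int\frac{d\omega}{2\pi}(\xi^2+1-\alpha^2)^{-1}$, because the difference integrates to $\ln A+\av\theta=0$. Let
\[
E=\sqrt{1+y^2},\qquad\eta=E-|y|=\zeta(E),\qquad M=\eta^4/(1-\eta^4).
\]
The $(\xi,\omega)$ integral now converges absolutely unless $|a|=E$, which has probability zero for all but countably many $\lambda$. Integrating over $\xi$ first, we find for $y>0$
\begin{equation}
\frac14\int d\omega\,\frac{1+2y^2+2y\alpha}{\sqrt{1-\alpha^2}\,(E^2-\alpha^2)}=(1+M)B(\zeta)+MB(-\zeta),
\qquad B(\zeta)=\ln\Big|\frac{1-\zeta/\eta}{1-\eta\zeta}\Big| .
\end{equation}
The $\omega$ integral is done by partial fractions after the substitution $\alpha=\frac12(\zeta'+1/\zeta')$, under which $d\omega/\sqrt{1-\alpha^2}=-d\zeta'/\zeta'$ for $\omega>0$. For $y<0$, $\zeta$ is replaced by $-\zeta$.

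Next we use $B(\zeta)=\ln|2(E-a)|-\theta-2\ln|1-\eta\zeta|$ and pair $x$ with $-x$ again. This gives
\begin{align}
2\Gamma_\lambda&=\big\langle\ln\big|4[(E-x)^2-f^2]\big|-\theta_+-\theta_-+Z(\zeta_+)+Z(-\zeta_-)\big\rangle,\label{G2}\\
Z(\zeta)&=-2\ln|1-\eta\zeta|+MS(\zeta),\qquad S(\zeta)=\ln\Big|\frac{1-\zeta^2/\eta^2}{1-\eta^2\zeta^2}\Big| .\nonumber
\end{align}
The best $\lambda$ depends on the Fermi surface. We avoid finding it by averaging over $\lambda$, with a weight chosen so that the singular logarithm in (\ref{G2}) reproduces the FF energy. Let $x_0=f+z$, with $z$ distributed as in (\ref{phi}), and place the singularity at $x=x_0$:
\begin{equation}
\lambda^2=\frac{(f+x_0)^2-1}{x_0^2},\qquad\kappa\equiv\lambda-1=\frac{f-\eta_0}{x_0},\qquad\eta_0=\zeta(f+x_0).
\end{equation}
Since $\lambda$ decreases with $x_0$, we have $\frac{12}5\le\frac{4f}{f+1}\le\lambda^2\le\frac{4f}{f-1}\le12$. Also $\lambda^2x_0^2=4fx_0-(1-z^2)\ge(4f-1)x_0$, so $\overline{\lambda^{-2}}\le f/(4f-1)\le\frac3{10}$.

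From $2\lambda x\eta=1-\eta^2$ we get
\[
(E-x)^2-f^2=\kappa^2(x^2-x_0^2)+(\eta^2-\eta_0^2)/\lambda .
\]
The left side has the sign of $x-x_0$, because $E-x$ is positive, convex, and equal to $1<f$ at $x=0$. The last term has the opposite sign. Therefore $|(E-x)^2-f^2|\le\kappa^2|x^2-x_0^2|$. By (\ref{phi}),
\begin{equation}
\overline{\big\langle\ln|4(x^2-x_0^2)|-\theta_+-\theta_-\big\rangle}=\gamma\le0 .
\label{p1}
\end{equation}

The factor $\kappa^2$ supplies a strict gain. By convexity, $\overline{\eta_0}\ge\zeta(2f)\ge1/4f+1/64f^3$. Together with the semicircle moments $\frac14,\frac18,\frac5{64},\dots$, this gives
\[
2\,\overline{\ln(1-\eta_0/f)}\le-\frac1{2f^2}-\frac3{32f^4},\qquad
-2\,\overline{\ln(1+z/f)}=\sum_{n\ge1}\frac{\overline{z^{2n}}}{nf^{2n}}\le\frac1{4f^2}+\frac1{12f^4}.
\]
Adding these,
\begin{equation}
2\,\overline{\ln\kappa}\le-1/4f^2 .
\label{p2}
\end{equation}

Finally, we show in the next section that for all $x>0$ and all $z$
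\begin{equation}
Z(\zeta_+)+Z(-\zeta_-)\le-2\eta\,xJ/x_*+3\eta^2x^2/f^2 .
\label{key}
\end{equation}
Since $\eta$ decreases with $x$ and $J$ has the sign of $x_*-x$, we have $\av{\eta xJ}\ge\eta(x_*)\av{xJ}=0$. Also $\eta x\le1/2\lambda$. The average of (\ref{key}) is therefore at most $9/40f^2$. The integrand of (\ref{G2}) is bounded above, so the two averages commute. With (\ref{p1}) and (\ref{p2}),
\begin{equation}
2\,\overline{\Gamma_\lambda}\le\gamma-\frac1{4f^2}+\frac9{40f^2}\le-\frac1{40f^2}<0,
\end{equation}
which proves Theorem 1.

\paragraph{Bound on the remainder:}
Put $Y(\zeta)=Z(\zeta)-2\eta\re\zeta$, $a=f-x$ and $r=1-x/x_*=(a-s_*)/x_*$. Then $rJ\ge0$, and (\ref{key}) is equivalent to
\begin{equation}
Y(\zeta_+)+Y(-\zeta_-)\le2\eta rJ+3\eta^2x^2/f^2 .
\label{key2}
\end{equation}
First note that $MS\le\frac12\eta^2|\zeta|^2$. If $|\zeta|\le\eta$, this holds because $S\le0$. Otherwise $S\le\ln(1/s)$ with $s=\eta^2/|\zeta|^2\in[\eta^2,1)$, and $s\ln(1/s)\le\frac12(1-s^2)\le\frac12(1-\eta^4)$. This yields the first two of the bounds
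\begin{align}
Y(\zeta)&\le2\eta^2|\zeta|^2&&\text{if }\eta|\zeta|\le0.4,\label{y1}\\
Y(-\zeta)&\le\eta^2\big[(\re\zeta)^2+\tfrac12|\zeta|^2\big]&&\text{if }\re\zeta\ge0,\label{y2}\\
Z(\zeta)&\le2\operatorname{artanh}(\eta\zeta)&&\text{if }-\eta\le\zeta\le\eta.\label{y3}
\end{align}
For the third, $\ln(1-s)\le-s$ gives $MS\le-\eta^2\zeta^2/(1-\eta^2\zeta^2)\le\ln(1-\eta^2\zeta^2)$.

We always have $0<\zeta_+\le\zeta(\frac32)<0.382$. If $a\ge1$, then $x\le x_0$, so $E\le f+x$ and $\zeta_+\le\eta$. In that case (\ref{y3}) gives $Y(\zeta_+)\le0.3\eta^2\zeta_+^2$. There are now four cases.

(a) $a\le0$. Here $x\ge f$ and $\eta\le1/2\lambda f<0.22$. By (\ref{y1}), the left side of (\ref{key2}) is at most $2\eta^2(1+\zeta_+^2)<3\eta^2$.

(b) $0\le a\le1$. Here $\re\zeta_-=a$, $\zeta_+\le\zeta(2)<0.27$ and $x/f\ge1-2a/3$. By (\ref{y1}) and (\ref{y2}),
\[
Y(\zeta_+)+Y(-\zeta_-)-3\eta^2x^2/f^2\le\eta^2(4a-a^2/3-2.35).
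\]
This is negative for $a\le0.6$. For $a\ge0.6$ we use $\eta x_*\le f/[1+\lambda(f-1)]<0.85$. It then suffices that
\[
0.85\,(4a-a^2/3-2.35)\le2(a-0.19)(a-0.27).
\]
This holds for all $a$, since the difference is a quadratic with negative discriminant.

(c) $a\ge1$ and $\zeta_-\le\eta$. By (\ref{y3}) and $\zeta_-\ge\zeta_+$, we have $Z(\zeta_+)+Z(-\zeta_-)\le-2\eta J$. The left side of (\ref{key2}) is thus at most zero.

(d) $a\ge1$ and $\zeta_->\eta$. By (\ref{y2}) it suffices to show
\begin{equation}
\frac\eta r\,(1.5\zeta_-^2+0.3\zeta_+^2)\le2(\zeta_--\zeta_+),\qquad\text{where}\quad
\frac\eta r=\eta+\frac{1-\eta^2}{2\lambda(a-s_*)}\le\eta+\frac{0.4(1-\eta^2)}a .
\label{cased}
\end{equation}
Suppose $a\le\frac54$. Then $\frac12\le\zeta_-\le1$ and $\zeta_+\le\zeta(\frac74)<0.315$. Also $\eta\le0.6$, since otherwise $\zeta_->0.6$, which gives $x>0.366$, $y>0.56$ and $\eta<0.6$. So $\eta/r\le0.856$. The inequality $0.856(1.5\zeta_-^2+0.03)\le2(\zeta_--0.315)$ holds at $\zeta_-=\frac12$ and at $\zeta_-=1$, and hence in between.

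Suppose $a\ge\frac54$. Then $\eta<\zeta_-\le\frac12$ and $\eta/r\le0.74$. The condition $\eta<\zeta_-$ means $\lambda x>s\equiv\sqrt{a^2-1}$, and $s\ge0.6a$. Hence
\[
f+x=a+2x>a+s/\sqrt3\ge(13a+5s)/12=\cosh(\theta_-+\ln\tfrac32),
\]
so $\zeta_+\le\frac23\zeta_-$. The left side of (\ref{cased}) is at most $0.61\zeta_-$ and the right side is at least $\frac23\zeta_-$. This proves (\ref{key}).

\paragraph{Hartree terms:}
To pass to the lattice we must control the charge and spin channels. Let $\Delta$ be any field and put $D=\max_\rr|\Delta_\rr|+h+\Delta_0$. We claim that for large $L$ and every state,
\begin{equation}
\|n-n_0\|^2+\|m_z\|^2\le C(R+D^2).
\label{dens}
\end{equation}
The proof adapts the positive-density Lieb-Thirring argument of Frank, Lewin, Lieb and Seiringer \cite{flls}, including their use of Rumin's method \cite{rumin}, to a paired reference state.

We first check that the Lindhard function is bounded:
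\begin{equation}
\sup_\QQ\int_\kk\frac{1(\xi_\kk>0>\xi_{\kk+\QQ})}{\xi_\kk-\xi_{\kk+\QQ}}<\infty .
\label{lind}
\end{equation}
For small $\QQ$, parametrize each normal to the Fermi surface by $s=\xi_\kk$. The denominator $p(s)$ has $|p'|\le C|\QQ|\le\frac12$. On the allowed set $0<s<p(s)$ it lies between $\frac23p(0)$ and $2p(0)$, so $\int ds/p\le3$. For $\QQ$ away from zero, (\ref{geom}), analyticity and compactness show that $\xi_{\kk+\QQ}$ vanishes to uniformly bounded order on the Fermi surface. A function whose $j$th derivative is at least $1$ in modulus on an interval is smaller than $s$ in modulus on a set of length at most $C_js^{1/j}$ \cite{ccw}. So the part of the allowed region with denominator below $s$ has volume $O(s^{1+1/j})$ for some fixed $j$. This gives (\ref{lind}).

Write $H^0=\xi\tau_z$ and $H_\Delta=H^0+W$, so that $W$ has operator norm at most $D$. Let $P^0$ be the Fermi sea of $H^0$. For large $L$ and $s\ge\Delta_0$, the fraction of momenta with $|\xi|\le s$ is at most $Cs$. Hence $\Tr1(|H_\Delta|\le s)\le C(s+D)$. Put
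\[
X=P-P_\Delta,\qquad\mathcal N=(1-P_\Delta)P(1-P_\Delta)+P_\Delta(1-P)P_\Delta=X^2+P-P^2 .
\]
Then $X^2\le\mathcal N\le1$ and $R=\Tr|H_\Delta|\mathcal N$. The square root is operator monotone, so $|H^0|\le\sqrt2(|H_\Delta|+D)$. Therefore
\begin{equation}
\Tr(|H^0|+D)\mathcal N\le C(R+D^2).
\label{kin}
\end{equation}

Let $\varphi$ be the unit vector at site $\rr$ in one spinor component, and let $\Pi_s=1(H^0>s)$ for $s\ge D$. We have
\[
P_\Delta\Pi_s=-\int_0^\infty d\beta\,e^{\beta H_\Delta}P_\Delta We^{-\beta H^0}\Pi_s,\qquad
|e^{-\beta H^0}\Pi_s\varphi|^2\le Ce^{-\beta s}/\beta .
\]
Thus $|P_\Delta\Pi_s\varphi|^2\le CD^2/s$. The same bound holds for $(1-P_\Delta)1(H^0<-s)$, and so $\Tr(P_\Delta-P^0)^2\le CD$.

Split $\varphi=\varphi_++\varphi_-+\varphi_0$ according to $H^0>D$, $H^0<-D$ and $|H^0|\le D$. We bound the mean square over $\rr$ of each part of $(\varphi,(P-P^0)\varphi)$.

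(i) The terms containing $\varphi_0$ contribute at most $CD\Tr(P-P^0)^2$. By (\ref{kin}) this is at most $C(R+D^2)$.

(ii) Let $\rho_\rr=(\varphi_+,P\varphi_+)$. For $s\ge D$, write $\varphi_+=(\Pi_D-\Pi_s)\varphi+P_\Delta\Pi_s\varphi+(1-P_\Delta)\Pi_s\varphi$. This gives $\sqrt{\rho_\rr}\le C\sqrt s+(\Pi_s\varphi,\mathcal N\Pi_s\varphi)^{1/2}$. So $(\Pi_s\varphi,\mathcal N\Pi_s\varphi)\ge\rho_\rr/4$ for $D\le s\le\rho_\rr/4C^2$. Integrating over $s$, averaging over $\rr$ and using (\ref{kin}), we get $\|\rho\|^2\le C(R+D^2)$. The term $(\varphi_-,(1-P)\varphi_-)$ is treated in the same way.

(iii) By Cauchy-Schwarz and (\ref{lind}), the mean square of $(\varphi_+,P\varphi_-)$ is at most
\[
CL^{-3}\sum|\xi_\kk-\xi_{\kk'}|\,|P_{jj}(\kk,\kk')|^2,
\]
summed over $\xi_\kk>D$ and $\xi_{\kk'}<-D$, where $j$ is the spinor component. Insert $P=X+P_\Delta$. The part $X$ is controlled by (\ref{kin}). Since $[H_\Delta,P_\Delta]=0$, the spinor-diagonal blocks of $[H^0,P_\Delta]$ equal those of $-[W,P_\Delta-P^0]$, whose squared Hilbert-Schmidt norm per site is at most $CD^3$. As $|\xi_\kk-\xi_{\kk'}|>2D$, the part $P_\Delta$ contributes at most $CD^2$.

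The densities of $P^0$ tend to $n=n_0$ and $m_z=0$ as $L\to\infty$, so (\ref{dens}) follows.

\paragraph{Ground states on the lattice:}
We prove Theorem 2 by comparing an upper bound on the ground state energy with a lower bound for states close to a plane wave.

For the upper bound take (\ref{trial}) with $\Gamma_\lambda<0$, rounding both wavevectors to allowed values. Let $\Delta'$ be the first wave alone, $E_i$ the levels of $H_{\Delta'}$, and $V=H_\Delta-H_{\Delta'}$. Then $\Tr VP_{\Delta'}=0$ and $\|\Delta\|^2=d^2(1+u^2)$. The FF state is gapless, so we use a variational form of perturbation theory. Fix $\varepsilon>0$, put $\chi(E)=\min[1,\max(E,0)/\varepsilon d]$, and define a map from occupied to empty levels by
\[
T_{ij}=-\chi_{ij}V_{ij}/(E_i-E_j),\qquad\chi_{ij}=\chi(E_i)\chi(-E_j).
\]
The projector onto the graph of $T$ has blocks $(1+T^\dagger T)^{-1}$, $T(1+T^\dagger T)^{-1}$ and $T(1+T^\dagger T)^{-1}T^\dagger$. Using it as a trial state for $H_\Delta$ gives
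\[
\Omega[\Delta]\le\Omega[\Delta']+\frac{u^2d^2}g-L^{-3}\sum_{ij}(2\chi_{ij}-\chi_{ij}^2)\frac{|V_{ij}|^2}{E_i-E_j}+3ud\Tr T^\dagger T .
\]
The bound on the number of levels gives $\Tr T^\dagger T\le u^2d^2\Tr\max(|H_{\Delta'}|,\varepsilon d)^{-2}\le C_\varepsilon u^2\Delta_0$. By (\ref{gap}), the two middle terms form a momentum sum of a continuous function bounded by $C_\varepsilon u^2\Delta_0^3/(\xi^2+\Delta_0^2)$. Divided by $u^2N_0d^2$, they therefore converge to (\ref{Gdef}) with the factor $2\chi_{ij}-\chi_{ij}^2$ inserted for each transition. This limit decreases to $\Gamma_\lambda$ as $\varepsilon\to0$, by monotone convergence.

Choose $\varepsilon$ so that the limit is negative, and then choose $u>0$ small. The state $P=P_\Delta$ has $R=0$ and $m_x=m_y=0$. By (\ref{energy}) and (\ref{dens}) its energy is at most $\Omega[\Delta]+Cg\Delta_0^2$. Hence there is $c_1>0$ such that, for small $g$ and large $L$,
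\begin{equation}
\min\mathcal E\le(e_*-2c_1)N_0\Delta_0^2 .
\label{upper}
\end{equation}

For the lower bound, suppose that $\|gF-\Delta\|\le\delta\Delta_0$ for a plane wave $\Delta=de^{i\QQ\cdot\rr}$, with $0<\delta<1$. We may take $\Delta$ to be the orthogonal projection of $gF$ onto $e^{i\QQ\cdot\rr}$. After a gauge transformation, $0\le d\le g/2$. The pairing density of $P_\Delta$ is a multiple of the same wave, so $\|gF-\Delta\|\le g\|X_{12}\|$, where $X_{12}$ denotes the on-site element.

Put $\Theta=\max(|H_\Delta|,\delta D)$. The spinor trace of $\Theta^{-1}$ is the same at every site. Cauchy-Schwarz, applied to $\Tr[(X_{12}\tau_++X_{12}^*\tau_-)X]=2\|X_{12}\|^2$, then gives
\[
4\|X_{12}\|^2\le\Tr\Theta^{-1}\,\Tr\Theta X^2 .
\]
The levels of $H_\Delta$ lie within $D$ of those of $H^0$. With (\ref{gap}) this gives $\Tr\Theta^{-1}\le4/g+C/\delta$. Also $\Tr\Theta X^2\le R+C\delta D^2$. Together these imply $R\ge\|gF-\Delta\|^2/g-C\delta D^2$. Inserting this and (\ref{dens}) into (\ref{energy}), we obtain
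\begin{equation}
\mathcal E\ge\Omega[\Delta]-C(\delta+g)D^2 .
\label{lower}
\end{equation}

It remains to bound (\ref{pw}) for all $d$ and $\QQ$, including those not of order $\Delta_0$. Put $p_\pm=|\xi_{\kk\pm\QQ/2}\mp h|$ and $w(s)=\sqrt{s^2+d^2}-s$. Since $\max(|\bar\xi_\kk|,|a_\kk|)=\frac12(p_++p_-)$ and $w$ is convex,
\begin{equation}
I_\kk\le w\big(\tfrac12(p_++p_-)\big)\le\tfrac12w(p_+)+\tfrac12w(p_-).
\label{convex}
\end{equation}
The integral of the right side does not depend on $\QQ$. Using $w\le\min(d,d^2/2s)$ and (\ref{gap}), we find
\[
\Omega\ge C^{-1}d^2\ln(D/\Delta_0)-CdD .
\]
If $d/\Delta_0$ exceeds a large constant, the right side of (\ref{lower}) is therefore positive. Otherwise consider any sequence $g\to0$, and pass to a subsequence with $d/\Delta_0\to A$. There are three possibilities.

If $A=0$, then $\Omega\ge-o(\Delta_0^2)$.

If $A>0$ and $\QQ/\Delta_0$ converges, then (\ref{e}) applies.

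If $A>0$ and $|\QQ|/\Delta_0\to\infty$, we may assume that $\QQ$ and its direction converge. By (\ref{geom}), $p_-/\Delta_0\to\infty$ almost everywhere on the rescaled shell $p_+\le\Lambda\Delta_0$, for any fixed $\Lambda$. The slack in the second inequality of (\ref{convex}) then adds at least $\int_0^\Lambda(\sqrt{s^2+A^2}-s)\,ds$ to the lower limit of $\Omega/N_0\Delta_0^2$. This is unbounded in $\Lambda$.

In all cases $\liminf\Omega/N_0\Delta_0^2\ge e_*$. For small $\delta$ and $g$, and large $L$, Eq.~(\ref{lower}) thus gives $\mathcal E\ge(e_*-c_1)N_0\Delta_0^2$. Comparison with (\ref{upper}) proves Theorem 2, with $c=\min(c_1,\delta)$.

\medskip
In conclusion, the weakly attractive cubic Hubbard model has LO ground states in unrestricted mean-field theory over a range of fields comparable to the gap. Anisotropy enlarges this range without limit, which confirms the expectation of Ref.~\onlinecite{lt} at weak coupling. The energy gain over all plane waves is extensive, so a macroscopic mixture of BCS, FF and normal regions cannot compete either.

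The same bounds exclude an FF phase at every fixed $b$. Suppose ground states approached a plane wave with $A>0$ and $\qq\ne0$ as $g\to0$. By (\ref{lower}) that wave would minimize $e$, and Theorem 2 would give a contradiction.

The results concern mean-field theory at $T=0$. The threshold $g_0$ is not explicit, so we make no claim about the coupling $U=-6t$ studied in Ref.~\onlinecite{lt}. We have also not identified the optimal pattern. Numerical work near half filling finds a real order parameter with parallel nodal planes \cite{lt,rcz}, and a proof of that structure remains open.

\end{document}
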